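\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cc}{\tfrac12}

\begin{document}
\title{The size of the Franel and Landau sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta_\nu$ be the deviations of the Farey fractions of order $N$ from
equally spaced points. The theorems of Franel and Landau determine
$\sum\delta_\nu^2$ and $\sum|\delta_\nu|$, on the Riemann hypothesis, up to a
factor $N^{\epsilon}$. We prove unconditionally that
$(N/\log N)\sum\delta_\nu^2$ converges, along a set of density one, to an
explicit $C\in(0,\infty]$. This is also its lower limit, and it is finite
exactly when the weak Mertens conjecture holds. On the Riemann hypothesis we
give an asymptotic formula for $\sum|\delta_\nu|^p$ for every $p>2$. Under a
further condition on $\zeta'(\rho)$ we show that $N^{-1/2}\sum|\delta_\nu|$ has
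a limiting distribution on $(0,\infty)$, and likewise for $1<p<2$.
\end{abstract}

\section{Introduction}

The Farey sequence of order $N$ consists of the reduced fractions
$0<r_1<\dots<r_\Phi=1$ with denominator at most $N$. Here
$\Phi=\sum_{n\le N}\varphi(n)\sim 3N^2/\pi^2$. Its regularity is measured by
\[
 S_p(N)=\sum_{\nu\le\Phi}|\delta_\nu|^p,\qquad
 \delta_\nu=r_\nu-\frac{\nu}{\Phi},\qquad 1\le p<\infty .
\]
These sums are tied to the zeta function by the identity
\[
 M(N):=\sum_{n\le N}\mu(n)=\sum_{\nu\le\Phi}e^{2\pi i r_\nu}.
\]
In 1924 Franel \cite{Fr} and Landau \cite{La} proved, respectively, that
\begin{equation}\label{eq:FL}
 S_2(N)\ll N^{-1+\epsilon}\qquad\text{and}\qquad S_1(N)\ll N^{1/2+\epsilon}
\end{equation}
are each equivalent to the Riemann hypothesis (RH). A formal proof of RH has
recently been announced by Alp\"oge, with Claude; see \cite{Ba}. We do not rely
on it, and we name RH wherever it is used. In any case (\ref{eq:FL}) leaves
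open the true size of the two sums, which is the subject of this article.

There are many extensions of (\ref{eq:FL}), for instance by Mikol\'as
\cite{Mi}, Huxley \cite{Hu}, Codec\`a and Perelli \cite{CP}, Kanemitsu and
Yoshimoto \cite{KY} and Stechkin \cite{St}. On RH, Soundararajan's bound
\cite{So} for $M(x)$ allows $N^\epsilon$ to be replaced by
$\exp((\log N)^{1/2+\epsilon})$. In the other direction,
$S_1(N)=\Omega(\sqrt N)$ because $M(N)=\Omega(\sqrt N)$. The bound
$S_2(N)\gg(\log N)/N$ follows from Franel's identity and Pintz's lower bound
\cite{Pi} for the mean of $|M(x)|$, and we do not claim it as new. The case
$p=\infty$ is understood: Niederreiter \cite{Ni} showed that the discrepancy of
the sequence has order $1/N$, and Dress \cite{Dr} that it equals $1/N$. We know
of no earlier asymptotic formula or limit law for any finite $p$.

Write $\rho$ for a non-trivial zero of $\zeta(s)$ and $\gamma$ for its
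ordinate. For a simple zero put $c_\rho=1/(\rho\zeta'(\rho))$. For $j=0,1$
consider the statement
\[
 (\mathrm H_j)\qquad \text{RH holds, all zeros are simple, and }
 \sum_{\gamma>0}|c_\rho|^2(\log\gamma)^j<\infty .
\]
Gonek \cite{Go} and Hejhal \cite{He} conjectured that
\begin{equation}\label{eq:GH}
 \sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^{2}}\ll T,\qquad
 \sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|}\ll T(\log T)^{1/4}.
\end{equation}
On RH, the much weaker bound $T^{2-\epsilon}$ for the first sum already implies
$(\mathrm H_1)$. The weak Mertens conjecture is the estimate
$\int_1^X(M(x)/x)^2dx\ll\log X$. Define
\[
 C=\frac{\pi^2}{36\,\zeta(3)}\sum_{\rho}
 \left|\frac{\zeta(1+\rho)}{\rho\,\zeta'(\rho)}\right|^2
\]
if $(\mathrm H_0)$ holds, and $C=\infty$ otherwise. Our first result assumes no
hypothesis.

\begin{theorem}
$(i)$ We have
\[
 \liminf_{N\to\infty}\frac{N S_2(N)}{\log N}=C .
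\]
$(ii)$ $NS_2(N)/\log N\to C$ as $N\to\infty$ through a set of natural density
one. If $C<\infty$, then moreover
\[
 \sum_{2\le N\le X}\left|\frac{NS_2(N)}{\log N}-C\right|=o(X).
\]
$(iii)$ The weak Mertens conjecture holds if and only if $C<\infty$, that is,
if and only if $S_2(N)\ll(\log N)/N$ along some infinite sequence of $N$.
\end{theorem}

We do not decide whether $C$ is finite. If it is, the proof shows that removing
the exceptional set in $(ii)$ would give $M(x)=o(\sqrt{x\log x})$. This bound
is not known even under (\ref{eq:GH}).

For $p>2$ the sum is dominated by the fractions close to rationals of small
denominator, and no exceptional set is needed. Put
\[
 G(u)=\sum_{n\le u}\frac{\varphi(n)}{n}\Big(1-\frac nu\Big)-\frac{3u}{\pi^2}.
\]

\begin{theorem}
Let $p>2$ and suppose that $M(x)\ll x^{\theta}$ for some $\theta<1-1/p$, as is
the case on RH. Then $G\in L^p(0,\infty)$ and
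\[
 S_p(N)\sim \frac{2\zeta(p)}{\zeta(p+1)}
 \Big(\frac{\pi^2}{3N}\Big)^{p-1}\int_0^\infty|G(u)|^p\,du .
\]
\end{theorem}

For $p<2$ the contributions of the individual zeros are not averaged out, and
we obtain a limit law. Let
\[
 Z_p(N)=N^{3/2-2/p}S_p(N)^{1/p},\qquad\text{so that}\qquad
 Z_1(N)=\frac{S_1(N)}{\sqrt N}.
\]

\begin{theorem}
Assume $(\mathrm H_1)$ and let $1\le p<2$. There is a probability measure
$\nu_p$ on $(0,\infty)$, with finite second moment, such that
\[
 \lim_{X\to\infty}\frac1{\log X}\sum_{N\le X}\frac{F(Z_p(N))}{N}=\int F\,d\nu_p
\]
for every bounded continuous function $F$ on $\mathbb R$.
\end{theorem}

As $\nu_1$ has no mass at $0$, Landau's sum lies between two constant multiples
of $\sqrt N$ outside a set of arbitrarily small upper logarithmic density.

The hypotheses of both theorems are close to necessary. By Lemma 1 below,
$S_p(N)\ll N^{1-p}$ implies $M(x)\ll x^{1-1/p}$. Likewise
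$\sum_{N\le X}Z_p(N)^2/N\ll\log X$, which we prove under $(\mathrm H_1)$,
implies the weak Mertens conjecture and hence $(\mathrm H_0)$.

Finally, let LI denote the conjecture that the positive ordinates are linearly
independent over $\mathbb Q$.

\begin{theorem}
Assume RH, LI and $(\ref{eq:GH})$, and let $1\le p<2$. Then
\[
 \nu_p([V,\infty))=\exp\big(-\exp(V^{4/5+o(1)})\big)\qquad(V\to\infty).
\]
\end{theorem}

Theorems 1 and 3 rest on mean square approximation by finite sums over zeros.
This technique goes back to Cram\'er \cite{Cr} and was used for limiting
distributions by Rubinstein and Sarnak \cite{RS}. Ng \cite{Ng} carried it out
for $M(x)$, obtaining its mean square and limiting distribution from RH and the
first bound in (\ref{eq:GH}); see also \cite{ANS}. We need the approximation
under $(\mathrm H_0)$ alone, and also for functions with values in $L^p(0,1)$.
The proof of Theorem 4 follows the pattern of the tail estimates of Montgomery
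\cite{Mo2} and Ng \cite{Ng}, and the exponent $4/5$ is the one that Ng found
for $M(x)$.

We use the following notation. We write $s=\sigma+it$ and
$\psi(\alpha)=\{\alpha\}-\frac12$, and $\langle\alpha\rangle$ is the distance
from $\alpha$ to $\mathbb Z$. The norm of $L^p(0,1)$ is $\|\cdot\|_p$, and
\[
 \|u\|_B=\limsup_{Y\to\infty}\Big(\frac1Y\int_0^Y|u(y)|^2dy\Big)^{1/2}.
\]
We use freely that consecutive ordinates differ by $O(1)$, and that RH gives
$\zeta(s)\ll|t|^\epsilon$ for $\sigma\ge\frac12$ and
$1/\zeta(s)\ll|t|^\epsilon$ for $\sigma\ge\frac12+\epsilon$, when $|t|\ge1$
(see \cite{Ti}, Chapters 9 and 14).

\section{Proof of Theorem 1}

We begin by expressing $S_p(N)$ in terms of
\[
 D_x(\alpha)=\sum_{k\le x}M(x/k)\psi(k\alpha),
\]
which depends on $x$ only through $\lfloor x\rfloor$. The identities in the
first lemma are classical; for $p=2$ they amount to Franel's formula. Let
$w(d)=\sum_{m\mid d}\mu(m)m^{-2}$. Then $6/\pi^2\le w(d)\le1$ and
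$\sum_{d\le x}w(d)=x/\zeta(3)+O(1)$.

\begin{lemma}
$(i)$ The number of reduced fractions in $(0,\alpha]$ with denominator at most
$N$ is $\Phi\alpha-D_N(\alpha)-\frac12$.\\
$(ii)$ For $p\ge1$,
$\big|\Phi^{1-1/p}S_p(N)^{1/p}-\|D_N\|_p\big|\le\frac32$.\\
$(iii)$ For any finitely supported complex sequence $a_k$,
\[
 \Big\|\sum_k a_k\psi(k\alpha)\Big\|_2^2
 =\frac1{12}\sum_d w(d)\Big|\sum_m\frac{a_{dm}}m\Big|^2 .
\]
$(iv)$ For $k\ge1$, $|M(x/k)|\le2\pi k\|D_x\|_1$.
\end{lemma}

\begin{proof}
By M\"obius inversion the number in $(i)$ is
$\sum_kM(N/k)\lfloor k\alpha\rfloor$. Now use $\sum_kkM(N/k)=\Phi$ and
$\sum_kM(N/k)=1$.

For $(ii)$ let $v=-D_N-\frac12$. It vanishes at $0$ and $1$, has slope $-\Phi$
between fractions, and jumps at $r_\nu$ from $-\Phi\delta_\nu-1$ to
$-\Phi\delta_\nu$. The total change of $\int_0^{v(\alpha)}|u|^pdu$ over $[0,1]$
is zero, and so
\[
 \|v\|_p^p=\frac1\Phi\sum_\nu\int_0^1|\Phi\delta_\nu+u|^p\,du .
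\]
Two applications of Minkowski's inequality give $(ii)$.

Part $(iii)$ follows from
$\int_0^1\psi(k\alpha)\psi(l\alpha)\,d\alpha=(k,l)^2/(12kl)$ and
$n^2=\sum_{d\mid n}d^2w(d)$. Finally, the Fourier series of $\psi$ gives
\[
 \sum_{k\mid n}kM(x/k)=-2\pi n\int_0^1D_x(\alpha)\sin(2\pi n\alpha)\,d\alpha,
\]
and $(iv)$ follows by M\"obius inversion.
\end{proof}

Next we bound $1/\zeta(s)$ near the critical line in terms of its residues. We
use the classical fact that, on RH, the logarithm of Riemann's $\Xi$-function
is concave between zeros. For $Y\ge4$ put
\[
 \eta=\frac1Y,\qquad h=e^{-Y},\qquad W(s)=\frac{1-e^{-hs}}{hs},
\]
and define an even measure on $\mathbb R$ by
\[
 dm_Y(t)=\eta\left|\frac{W(s)}{s\zeta(s)}\right|^2dt,\qquad s=\cc+\eta+it .
\]

\begin{lemma}
Assume RH and that all zeros are simple. If $0<\gamma<\gamma'$ are the
ordinates of consecutive zeros $\rho,\rho'$, then
$m_Y([\gamma,\gamma'])\ll|c_\rho|^2+|c_{\rho'}|^2$, uniformly in $Y$. Hence,
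for large $T$ and $j=0,1$,
\begin{equation}\label{eq:tail}
 \int_{|t|>T}(\log|t|)^j\,dm_Y(t)\ll
 \tau_j(T):=\sum_{\gamma>T/2}|c_\rho|^2(\log\gamma)^j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi(s)=A(s)\,s\zeta(s)$ with $A(s)=\frac12(s-1)\pi^{-s/2}\Gamma(s/2)$, and
let
\[
 Q(z)=\frac{\xi(\frac12+iz)}{(z-\gamma)(z-\gamma')}.
\]
By the Hadamard product, $Q$ is a constant times a product of linear factors
whose roots are real and lie outside $[\gamma,\gamma']$. Therefore
$|Q(t-i\eta)|\ge|Q(t)|$, and $\log|Q|$ is concave on $[\gamma,\gamma']$. For
$t$ in this interval we obtain
\[
 |Q(t-i\eta)|\ge\min(|Q(\gamma)|,|Q(\gamma')|)
 =\frac{\min(|\xi'(\rho)|,|\xi'(\rho')|)}{\gamma'-\gamma}.
\]
We have $\gamma'-\gamma\le|s-\rho|+|s-\rho'|$. Since $\gamma'-\gamma\ll1$,
Stirling's formula gives
$|A(s)|\asymp t^{\eta/2}|A(\rho)|\asymp t^{\eta/2}|A(\rho')|$. It follows that
\[
 \frac1{|s\zeta(s)|}\ll t^{\eta/2}\big(|c_\rho|+|c_{\rho'}|\big)
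 \Big(\frac1{|s-\rho|}+\frac1{|s-\rho'|}\Big).
\]
Now $|W(s)|\le\min(1,2e^Y/t)$, so $t^{\eta/2}W(s)\ll1$. Squaring and using
$\int_{\mathbb R}|s-\rho|^{-2}dt=\pi/\eta$ proves the first assertion. The
second follows by summing over the gaps.
\end{proof}

The following approximation lemma keeps track of the dependence on a sequence
$a_k$, because in Section 3 we shall take $a_k=\psi(k\alpha)$.

\begin{lemma}
Assume $(\mathrm H_0)$ and fix $0<\theta<\frac12$. Suppose that $|a_k|\le1$ and
$|\sum_{k\le K}a_k|\le BK^\theta$ for all $K$, where $B\ge1$. Put
$E(s)=\sum a_kk^{-s}$ and
\[
 u(y)=e^{-y/2}\sum_ka_kM(e^y/k),\qquad
 u_T(y)=\sum_{|\gamma|\le T}c_\rho E(\rho)e^{i\gamma y}.
\]
If $T$ is large and not an ordinate, then for $Y\ge4$
\[
 \frac1Y\int_0^Y|u-u_T|^2dy\ll
 \int_{|t|>T}|E(\cc+\eta+it)|^2\,dm_Y(t)+O_T\Big(\frac{B^2}Y\Big).
\]
The implied constants do not depend on the sequence.
\end{lemma}

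\begin{proof}
By partial summation, $E$ is holomorphic for $\sigma>\theta$, and
$E(s)\ll B|s|$ for $\sigma\ge\frac14+\frac\theta2$. Let
$V(x)=\sum_ka_kM(x/k)=\sum_{n\le x}(a*\mu)(n)$ and
\[
 u^*(y)=\frac{e^{-y/2}}h\int_0^hV(e^{y-v})\,dv .
\]
For $y\le Y$ the interval $[e^{y-h},e^y]$ has length at most $1$. The divisor
bound then gives $u^*(y)-u(y)\ll e^{-y/4}$, so we may replace $u$ by $u^*$.

For $\sigma>1$,
\[
 \int_0^\infty(u^*-u_T)e^{-(s-1/2)y}dy=\frac{W(s)E(s)}{s\zeta(s)}-R(s),
 \qquad R(s)=\sum_{|\gamma|\le T}\frac{c_\rho E(\rho)}{s-\rho}.
\]
For fixed $Y$, $T$ and $B$, the right side is holomorphic and $O(|s|^{-3/4})$
in $\sigma\ge\frac12+\frac\eta2$. By the theorems of Paley--Wiener and
Plancherel,
\[
 \frac1Y\int_0^Y|u^*-u_T|^2dy\ll\eta\int_{\mathbb R}
 \left|\frac{W(s)E(s)}{s\zeta(s)}-R(s)\right|^2dt,\qquad s=\cc+\eta+it .
\]
The function $E(s)/(s\zeta(s))-R(s)$ is holomorphic near the rectangle
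$\frac12\le\sigma\le\frac34$, $|t|\le T$. By the maximum principle on a
slightly larger rectangle, it is $O_T(B)$ there. For $|t|\le T$ we also have
\[
 \frac{(W(s)-1)E(s)}{s\zeta(s)}\ll_T\frac{hB}{\eta}\ll B .
\]
Thus the range $|t|\le T$ contributes $O_T(B^2\eta)$. For $|t|>T$ we have
$R(s)\ll_TB/|t|$, and the lemma follows.
\end{proof}

From now on $T$ is never an ordinate. Put $M_1(x)=\sum_mM(x/m)/m$ and
\[
 f(y)=e^{-y/2}M(e^y),\qquad g(y)=e^{-y/2}M_1(e^y).
\]
Both functions vanish for $y<0$, and
\begin{equation}\label{eq:fg}
 g(y)=\sum_m\frac{f(y-\log m)}{m^{3/2}},\qquad
 f(y)=\sum_m\frac{\mu(m)g(y-\log m)}{m^{3/2}}.
\end{equation}
Under $(\mathrm H_0)$ let $b_\rho=c_\rho\zeta(1+\rho)$,
$f_T(y)=\sum_{|\gamma|\le T}c_\rho e^{i\gamma y}$ and
$g_T(y)=\sum_{|\gamma|\le T}b_\rho e^{i\gamma y}$. Lemma 3 with $E=1$, together
with (\ref{eq:tail}) and (\ref{eq:fg}), gives
\begin{equation}\label{eq:B2}
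 \|f-f_T\|_B\to0,\qquad\|g-g_T\|_B\to0\qquad(T\to\infty).
\end{equation}

It is classical that the weak Mertens conjecture implies $(\mathrm H_0)$ (see
\cite{Ti}, \S\S14.28--14.29). We need the same conclusion from a bound along a
subsequence. To isolate one zero we use a kernel containing $\zeta(s)$, as in
Pintz \cite{Pi}.

\begin{lemma}
If $\liminf_{Y\to\infty}Y^{-1}\int_0^Yf^2dy<\infty$, then $(\mathrm H_0)$
holds.
\end{lemma}

\begin{proof}
Let $Y\to\infty$ through a sequence on which $\int_0^{2Y}f^2dy\le LY$. Let
$\rho$ be a non-trivial zero of multiplicity at least $j$, where $j=1$ or $2$.
The function
\[
 K(s)=s(s-1)\zeta(s)e^{(s-\rho)^2}(s-\rho)^{-j}
\]
is entire and decays rapidly in vertical strips. Hence
\[
 k(v)=\frac1{2\pi i}\int_{(2)}K(s)e^{(s-1/2)v}ds\ll e^{-3|v|},
\]
and $K(s)=\int k(v)e^{-(s-1/2)v}dv$. For $\sigma>1$ the corresponding transform
of $f$ is $1/(s\zeta(s))$. Moving the line of integration to
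$\sigma=-\frac12$, we find for $y\ge0$ that
\begin{equation}\label{eq:iso}
 (f*k)(y)=P_j(y)e^{(\rho-1/2)y}+O(e^{-y}),
\end{equation}
where $P_1=\rho-1$ and $P_2=(\rho-1)y+1$.

Since $|f(v)|\le e^{v/2}$, the range $v>2Y$ contributes $O(e^{-Y})$ to
$(f*k)(y)$ when $y\le Y$. Young's inequality then gives
$\int_0^Y|f*k|^2dy\ll Y$. By (\ref{eq:iso}) this excludes
$\operatorname{Re}\rho>\frac12$, and then excludes $j=2$. So RH holds and the
zeros are simple.

Take $j=1$, so that $K(\rho)=(\rho-1)/c_\rho$. We have
\[
 \int_{-v}^{Y-v}k(z)e^{-i\gamma z}dz
 =K(\rho)1_{[0,Y]}(v)+O\big(e^{-3|v|}+e^{-3|v-Y|}\big).
\]
Multiply (\ref{eq:iso}) by $e^{-i\gamma y}$ and integrate over $[0,Y]$. By
Cauchy--Schwarz we get
\[
 (\rho-1)Y=K(\rho)\int_0^Yf(v)e^{-i\gamma v}dv+O(\sqrt Y).
\]
Thus $Y^{-1}\int_0^Yf(v)e^{-i\gamma v}dv\to c_\rho$ for every $\rho$. Expanding
$\int_0^Y|f-f_T|^2dy\ge0$ now gives $\sum_{|\gamma|\le T}|c_\rho|^2\le L$ for
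every $T$.
\end{proof}

Franel's sum involves $g$ only at the points $\log(N/d)$. To obtain a lower
bound for every $N$, we show that these values detect the Fourier coefficients
of $g$.

\begin{lemma}
Assume RH, and fix $\gamma\in\mathbb R$ and $0<\kappa<1$. For large $x=e^y$,
\[
 \sum_{x^\kappa<d\le x}\frac{w(d)}d\,g(y-\log d)e^{-i\gamma(y-\log d)}
 =\frac1{\zeta(3)}\int_0^{(1-\kappa)y}g(v)e^{-i\gamma v}dv+O(1).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the signed measure with mass $w(d)$ at each positive integer
$d$ and density $-1/\zeta(3)$. The difference between the sum and the main term
is
\begin{equation}\label{eq:diff}
 x^{-1/2-i\gamma}\int_{(x^\kappa,x]}M_1(x/u)\,u^{-1/2+i\gamma}\,d\lambda(u).
\end{equation}
Put $\epsilon=\kappa/6$. The function $M_1$ is the summatory function of the
coefficients of $\zeta(s+1)/\zeta(s)$, which are bounded by $1$. Perron's
formula and RH give, for $1\le u\le x$,
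\[
 M_1(x/u)=\frac1{2\pi i}\int_{1/2+\epsilon-ix^2}^{1/2+\epsilon+ix^2}
 \frac{\zeta(s+1)}{s\zeta(s)}\Big(\frac xu\Big)^sds+O(1).
\]
The error term contributes $O(1)$ to (\ref{eq:diff}).

Since $\sum w(d)d^{-s}=\zeta(s)/\zeta(s+2)$, Perron's formula and RH also give
\[
 \int_{[1,u]}v^{-i\tau}d\lambda(v)\ll u^{1/2}x^\epsilon
 \qquad(1\le u\le x,\ |\tau|\le x^3).
\]
By partial summation,
$\int_{(x^\kappa,x]}u^{-1-\epsilon-i(t-\gamma)}d\lambda(u)
\ll x^{\epsilon-\kappa/2}$ for $|t|\le x^2$. So the integral over $s$
contributes $O(x^{3\epsilon-\kappa/2})=O(1)$ to (\ref{eq:diff}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
For $x=e^y$ put
\[
 Q_y(u)=\sum_{d\le x}\frac{w(d)}d|u(y-\log d)|^2 .
\]
Lemma 1$(iii)$ gives $\|D_x\|_2^2=xQ_y(g)/12$. By Lemma 1$(ii)$, with
$N=\lfloor x\rfloor$,
\begin{equation}\label{eq:SQ}
 \Big(\frac{NS_2(N)}{\log N}\Big)^{1/2}
 =(1+o(1))\,\frac\pi6\Big(\frac{Q_y(g)}y\Big)^{1/2}+o(1).
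\end{equation}

Suppose first that $(\mathrm H_0)$ fails. For $n\le\sqrt N/2$ there are at
least $N/(2n(n+1))$ integers $d$ with $\lfloor N/d\rfloor=n$. Hence
\[
 \|D_N\|_2^2\gg N\sum_{n\le\sqrt N/2}\frac{M_1(n)^2}{n(n+1)}
 \ge N\int_0^{\log(\sqrt N/2)}g^2dy .
\]
By (\ref{eq:fg}), $\int_0^Yg^2dy\gg\int_0^Yf^2dy$. Lemma 4 now shows that
$NS_2(N)/\log N\to\infty$ and that the weak Mertens conjecture is false. This
proves the theorem when $C=\infty$.

Now assume $(\mathrm H_0)$. The weak Mertens conjecture follows from
(\ref{eq:B2}). Write $\beta_T=\sum_{|\gamma|\le T}|b_\rho|^2/\zeta(3)$ and
$\beta=\lim\beta_T$, so that $C=\pi^2\beta/36$. The sum
$\sum_{d\le x}w(d)d^{-1+i\tau}$ is $y/\zeta(3)+O(1)$ if $\tau=0$, and is
$O_\tau(1)$ otherwise. Therefore
\begin{equation}\label{eq:QT}
 Q_y(g_T)=\beta_Ty+O_T(1).
\end{equation}
The sum of $1/d$ over any interval $[z,ez]$ is bounded, so
\[
 \int_Y^{Y+1}Q_y(g-g_T)\,dy\ll\int_0^{Y+1}|g-g_T|^2dy .
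\]
As $Q_y^{1/2}$ is a seminorm, (\ref{eq:B2}) and (\ref{eq:QT}) imply
\[
 \int_Y^{Y+1}\Big|\Big(\frac{Q_y(g)}y\Big)^{1/2}-\beta^{1/2}\Big|^2dy\to0
 \qquad(Y\to\infty).
\]
By (\ref{eq:SQ}) and Cauchy--Schwarz, the mean of $|NS_2(N)/\log N-C|$ over
$X<N\le eX$ tends to zero. This proves $(ii)$, and shows that the lower limit
in $(i)$ is at most $C$.

For the reverse inequality fix $T$ and $\kappa$. Since
$g^2\ge2gg_T-g_T^2$,
\[
 Q_y(g)\ge g(y)^2+\sum_{x^\kappa<d\le x}\frac{w(d)}d\,(2gg_T-g_T^2)(y-\log d).
\]
By (\ref{eq:B2}), $Y^{-1}\int_0^Yg(v)e^{-i\gamma v}dv\to b_\rho$. So by Lemma 5
the terms $2gg_T$ contribute $2(1-\kappa)\beta_Ty+o(y)$. As in (\ref{eq:QT}),
the terms $g_T^2$ contribute $(1-\kappa)\beta_Ty+O_T(1)$. Letting $T\to\infty$
and $\kappa\to0$, we obtain
\begin{equation}\label{eq:low}
 Q_y(g)\ge g(y)^2+(\beta+o(1))y .
\end{equation}
With (\ref{eq:SQ}) this completes $(i)$, and $(iii)$ follows.
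\end{proof}

If $C<\infty$ and $(ii)$ holds with no exceptions, then (\ref{eq:low}) forces
$g(y)=o(\sqrt y)$. By (\ref{eq:fg}), this justifies the remark after Theorem 1.

\section{Proofs of Theorems 2 and 3}

We first describe $D_N$ near a fixed rational. Local counts of this kind
underlie the results of \cite{Ni} and \cite{Dr}.

\begin{lemma}
Fix a reduced fraction $a/b$ and $U>0$. Uniformly for $|u|\le U$,
\[
 \Big|D_N\Big(\frac ab+\frac uN\Big)\Big|=\frac Nb\,|G(b|u|)|+o(N).
\]
\end{lemma}

\begin{proof}
For integers $K\ge0$ we have $\sum_{k\le K}\psi(ka/b)=cK+e(K)$, where $c$ is
constant and $e$ is periodic. Thus
\[
 D_N(a/b)=c+\sum_{d\le N}\mu(d)\,e(\lfloor N/d\rfloor)=o(N).
\]
Indeed, the terms $d\le\epsilon N$ contribute $O(\epsilon N)$. For the others,
$e(\lfloor N/d\rfloor)$ is a step function with at most $1/\epsilon$ steps, and
$M(x)=o(x)$.

Let $u>0$. We count the reduced fractions $l/k\in(a/b,a/b+u/N]$ with $k\le N$.
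Choose $k_0,l_0$ with $l_0b-ak_0=1$, and write $(k,l)=n(k_0,l_0)+m(b,a)$. Then
$l/k-a/b=n/(kb)$ and $\gcd(k,l)=\gcd(m,n)$. The conditions become
\[
 1\le n\le bu,\qquad\gcd(m,n)=1,\qquad\frac{nN}{bu}\le nk_0+mb\le N .
\]
For each $n$ the number of $m$ is
$\frac{\varphi(n)}n\frac Nb(1-\frac n{bu})+O(n)$. Subtracting $\Phi u/N$ and
applying Lemma 1$(i)$ proves the claim. The case $u<0$ follows by reflection.
\end{proof}

To control the rest of the circle we truncate the Fourier series of $D_N$. For
$H\ge2$ let
\[
 D_N^{H}(\alpha)=-\frac1\pi\sum_{m\le H}\frac1m
 \sum_{N/H<k\le N}M(N/k)\sin(2\pi km\alpha).
\]

\begin{lemma}
Under the hypothesis of Theorem 2 there is a $c>0$ such that
\[
 \|D_N\|_p\ll N^{1-1/p},\qquad\|D_N-D_N^{H}\|_p\ll H^{-c}N^{1-1/p}.
\]
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$, so that $1<q<2$ and $\theta<1/q$. Consider any set of terms of
the Fourier series with $K/2<k\le K$ and $L\le m<2L$. Let $r(n)$ count the pairs
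in this box with $km=n$. For given $m,m'$, the equation $km=k'm'$ has
$O(K\gcd(m,m')/L)$ solutions. Hence
\[
 \sum_nr(n)^q\le\sum_nr(n)^2\ll KL\log2L .
\]
The coefficient of $\sin(2\pi n\alpha)$ is $O((N/K)^\theta L^{-1}r(n))$. By the
Hausdorff--Young inequality, the $L^p$ norm of the sum of these terms is
\[
 \ll\Big(\frac NK\Big)^\theta\frac{(KL\log2L)^{1/q}}L
 =N^{1/q}\Big(\frac KN\Big)^{1/q-\theta}\frac{(\log2L)^{1/q}}{L^{1/p}} .
\]
Now sum over $K=N2^{-i}$ and $L=2^j$. For $D_N-D_N^H$, only boxes with
$K\le2N/H$ or $L\ge H/2$ occur.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\mathfrak M\subset\mathbb R/\mathbb Z$ be the union of the arcs
$|\alpha-a/b|\le U/N$ with $b\le H$. They are disjoint for large $N$, and Lemma
6 gives
\[
 N^{1-p}\int_{\mathfrak M}|D_N|^pd\alpha\to
 I(H,U):=2\sum_{b\le H}\frac{\varphi(b)}{b^{p+1}}\int_0^{bU}|G(u)|^pdu .
\]
By Lemma 7, $I(H,U)$ is bounded, so $G\in L^p$.

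For $k>N/H$, $M(N/k)$ is a step function with at most $H$ steps. Therefore
$D_N^H(\alpha)\ll_H\sum_{m\le H}\langle m\alpha\rangle^{-1}$. Off
$\mathfrak M$ we have $\langle m\alpha\rangle\ge U/N$ for all $m\le H$, so the
integral of $|D_N^H|^p$ over the complement is $O_H((N/U)^{p-1})$. With Lemma 7
this yields
\[
 \limsup_{N\to\infty}\big|N^{1/p-1}\|D_N\|_p-I(H,U)^{1/p}\big|
 \le O(H^{-c})+O_H(U^{1/p-1}).
\]
Let $U\to\infty$ and then $H\to\infty$. Since
$\sum\varphi(b)b^{-p-1}=\zeta(p)/\zeta(p+1)$, the theorem follows from Lemma
1$(ii)$.
\end{proof}

For the rest of the article fix $1\le p<2$ and $\theta$ with
$1-1/p<\theta<\frac12$. Put $A=2/(1-2\theta)$ and
\[
 E_\alpha(s)=\sum_{k\ge1}\frac{\psi(k\alpha)}{k^s},\qquad
 B(\alpha)=1+\sup_{K\ge1}K^{-\theta}\Big|\sum_{k\le K}\psi(k\alpha)\Big| .
\]
The next lemma splits $E_\alpha$ into a part that is small in $L^2$ and a part
with an $L^p$ majorant independent of $s$.

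\begin{lemma}
We have $B\in L^p(0,1)$. If $\frac12\le\sigma\le1$, $|t|\ge2$ and
$K\ge|t|^A$, then
\[
 E_\alpha(s)=\sum_{k\le K}\frac{\psi(k\alpha)}{k^s}+O(B(\alpha)),\qquad
 \Big\|\sum_{k\le K}\frac{\psi(k\alpha)}{k^s}\Big\|_2^2\ll\log K .
\]
\end{lemma}

\begin{proof}
The inequalities of Koksma and Erd\H os--Tur\'an (\cite{KN}, Chapter 2) give
\[
 \max_{K'\le K}\Big|\sum_{k\le K'}\psi(k\alpha)\Big|\ll
 1+\sum_{m\le K}\frac1m\min\big(K,\langle m\alpha\rangle^{-1}\big).
\]
The right side has $L^p$ norm $O(K^{1-1/p}\log^22K)$. Dividing by $K^\theta$ and
summing over $K=2^j$ shows that $B\in L^p$. By partial summation, the terms
$k>K$ of $E_\alpha(s)$ contribute $O(B(\alpha)|t|K^{\theta-1/2})$, which is
$O(B(\alpha))$. The last estimate follows from Lemma 1$(iii)$, where the inner
sum is $O(d^{-1/2})$ and vanishes for $d>K$.
\end{proof}

Now define
\[
 u(y,\alpha)=e^{-y/2}D_{e^y}(\alpha),\qquad
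 u_T(y,\alpha)=\sum_{|\gamma|\le T}c_\rho E_\alpha(\rho)e^{i\gamma y}.
\]

\begin{lemma}
Assume $(\mathrm H_1)$. For large $T$,
\[
 \limsup_{Y\to\infty}\frac1Y\int_0^Y
 \|u(y,\cdot)-u_T(y,\cdot)\|_p^2\,dy\ll\tau_1(T).
\]
\end{lemma}

\begin{proof}
Let $\Delta(\alpha)^2=Y^{-1}\int_0^Y|u-u_T|^2dy$. Since $p\le2$, Minkowski's
integral inequality bounds the mean in question by $\|\Delta\|_p^2$. Let
$P_\alpha(t)$ be the partial sum in Lemma 8 with $s=\frac12+\eta+it$ and
$K=|t|^A$. Lemma 3, Lemma 8 and (\ref{eq:tail}) give, for almost every
$\alpha$,
\[
 \Delta(\alpha)\ll\Big(\int_{|t|>T}|P_\alpha(t)|^2dm_Y(t)\Big)^{1/2}
 +B(\alpha)\big(\tau_0(T)^{1/2}+O_T(Y^{-1/2})\big).
\]
By Fubini's theorem, Lemma 8 and (\ref{eq:tail}), the first term has $L^2$ norm
$O(\tau_1(T)^{1/2})$. For the second term we use $B\in L^p$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $k_p=(\pi^2/3)^{1-1/p}$, and put
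\[
 U(y)=k_p\|u(y,\cdot)\|_p,\qquad U_T(y)=k_p\|u_T(y,\cdot)\|_p .
\]
By Lemma 9, $\|U-U_T\|_B\to0$; in particular $\|U\|_B<\infty$. The function
$U_T$ depends continuously on the finitely many numbers $e^{i\gamma y}$ with
$0<\gamma\le T$. By the Kronecker--Weyl theorem it has a limiting distribution.

For a bounded Lipschitz function $F$, the means of $F(U)$ and $F(U_T)$ over
$[0,Y]$ differ by $O_F(\|U-U_T\|_B)+o(1)$. Hence the means of $F(U)$ converge.
As $\|U\|_B<\infty$, the distributions of $U$ are tight. They therefore converge
weakly to a probability measure $\nu_p$ on $[0,\infty)$ with finite second
moment. Lemma 1$(ii)$ gives
\[
 Z_p(\lfloor e^y\rfloor)=(1+o(1))U(y)+o(1),
\]
and the limit formula follows.

It remains to show that $\nu_p(\{0\})=0$. Fix a zero
$\rho_1=\frac12+i\gamma_1$ and consider the average
\[
 (\mathcal A_Kf)(y)=\Big(\sum_{k\le K}\frac1k\Big)^{-1}
 \sum_{k\le K}k^{-1+i\gamma_1}f(y-\log k).
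\]
This operation does not increase $\|\cdot\|_B$. For fixed $T>|\gamma_1|$ we have
$\mathcal A_Kf_T\to c_{\rho_1}e^{i\gamma_1y}$ uniformly as $K\to\infty$. So by
(\ref{eq:B2}),
\[
 \epsilon_K:=\|\mathcal A_Kf-c_{\rho_1}e^{i\gamma_1y}\|_B\to0 .
\]
By Lemma 1$(iv)$ there is a constant $C_K$ with
$|\mathcal A_Kf(y)|\le C_KU(y)$. Chebyshev's inequality shows that the set where
$U(y)<|c_{\rho_1}|/(2C_K)$ has upper density at most
$4\epsilon_K^2/|c_{\rho_1}|^2$. This bounds $\nu_p(\{0\})$, and we let
$K\to\infty$.
\end{proof}

\section{Consequences of LI}

In this section we prove Theorem 4, and we assume its hypotheses throughout.
They imply $\tau_1(T)\ll(\log T)/T$. Let $X_\gamma$, for $\gamma>0$, be
independent random variables, uniform on the unit circle. By LI and the
Kronecker--Weyl theorem, any finite set of the $e^{i\gamma y}$ has the limiting
distribution of the corresponding $X_\gamma$. Lemma 9 then shows that
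\[
 \mathbf X(\alpha)=2\operatorname{Re}\sum_{\gamma>0}c_\rho X_\gamma E_\alpha(\rho)
\]
converges in mean square as a series in $L^p(0,1)$, and that $\nu_p$ is the law
of $k_p\|\mathbf X\|_p$.

\subsection{The upper bound}

Lemma 8 gives $\|E_\alpha(\rho)\|_p\ll(\log\gamma)^{1/2}$, which is too weak to
use term by term. We group the zeros dyadically.

\begin{lemma}
If $T\ge10$ and $|x_\gamma|\le|c_\rho|$, then
\[
 \Big\|\sum_{T<\gamma\le2T}x_\gamma E_\alpha(\rho)\Big\|_p
 \ll(\log T)^{1/4}(\log\log T)^{1/2}.
\]
\end{lemma}

\begin{proof}
By (\ref{eq:GH}), $\sum|x_\gamma|\ll(\log T)^{1/4}$ and
$\sum|x_\gamma|^2\ll1/T$. Apply Lemma 8 with $K=(2T)^A$. The error terms
contribute $O((\log T)^{1/4})$. Put $F(k)=\sum x_\gamma k^{-i\gamma}$. By Lemma
1$(iii)$ and Minkowski's inequality, what remains has $L^2$ norm at most
\begin{equation}\label{eq:blk}
 \sum_m\frac1{m^{3/2}}\Big(\sum_{d\le K}\frac{|F(dm)|^2}d\Big)^{1/2}.
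\end{equation}
The terms $d\le\log^2T$ contribute $O((\log T)^{1/2}\log\log T)$ to the inner
sum.

For points $t_r\in[T,2T]$ spaced at least $1$ apart, we have
(\cite{Mo1}, Chapter 7)
\[
 \sum_r\Big|\sum_{d\le D}z_dd^{-it_r}\Big|^2\ll(T+D)\log(2D)\sum_d|z_d|^2 .
\]
The ordinates split into $O(\log T)$ such sets. By duality, for $D\le2K$,
\[
 \sum_{D/2<d\le D}\frac{|F(dm)|^2}d\ll\Big(\frac1D+\frac1T\Big)\log^2T .
\]
So the terms $d>\log^2T$ contribute $O(1)$ to the inner sum in (\ref{eq:blk}).
\end{proof}

By Lemma 10, the part of $\mathbf X$ with $\gamma\le T$ always has norm
$O((\log T)^{5/4}(\log\log T)^{1/2})$. Let $R$ be the norm of the remaining
part. Its mean is $O(1)$ by Lemma 9, and changing one $X_\gamma$ changes $R$ by
at most some $d_\gamma\ll|c_\rho|(\log\gamma)^{1/2}$. We apply the bounded
differences inequality \cite{Mc} to the partial sums and pass to the limit. This
gives
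\[
 P(R>\mathbb ER+1)\le\exp\Big(-2\Big/\sum_{\gamma>T}d_\gamma^2\Big)
 \le\exp(-cT/\log T).
\]
Take $\log T=V^{4/5-\epsilon}$. For large $V$ we conclude that
$\nu_p([V,\infty))\le\exp(-cT/\log T)$, which is the upper bound in Theorem 4.

\subsection{The lower bound}

Only the term $k=1$ contributes to the first sine coefficient of
$E_\alpha(\rho)$, so
$\int_0^1E_\alpha(\rho)\sin(2\pi\alpha)\,d\alpha=-1/(2\pi)$. Hence
\[
 k_p\|\mathbf X\|_p\ge\frac1{2\pi}\sum_{\gamma>0}2\operatorname{Re}(c_\rho X_\gamma).
\]
Let $n(T)\ll T\log T$ be the number of ordinates in $(0,T]$. With probability
$3^{-n(T)}$, each term with $\gamma\le T$ is at least $|c_\rho|$. The sum of the
other terms is independent of these and symmetric, so it is non-negative with
probability at least $\frac12$.

Heap, Li and Zhao \cite{HLZ} proved, assuming RH and simple zeros, that
\[
 \sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|}\gg T(\log T)^{1/4}.
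\]
By partial summation, $\sum_{0<\gamma\le T}|c_\rho|\gg(\log T)^{5/4}$. Taking
$\log T$ to be a large multiple of $V^{4/5}$ gives
\[
 \nu_p([V,\infty))\ge\tfrac12\,3^{-n(T)}\ge\exp\big(-\exp(c'V^{4/5})\big).
\]
This completes the proof of Theorem 4. In particular, under its hypotheses
Landau's sum exceeds any fixed multiple of $\sqrt N$ on a set of positive lower
logarithmic density.

\begin{thebibliography}{99}

\bibitem{ANS} A. Akbary, N. Ng and M. Shahabi, \emph{Limiting distributions of
the classical error terms of prime number theory}, Q. J. Math. \textbf{65}
(2014), 743--780.

\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann
hypothesis}, arXiv:2612.09198.

\bibitem{CP} P. Codec\`a and A. Perelli, \emph{On the uniform distribution
(mod 1) of the Farey fractions and $l^p$ spaces}, Math. Ann. \textbf{279}
(1988), 413--422.

\bibitem{Cr} H. Cram\'er, \emph{Ein Mittelwertsatz in der Primzahltheorie},
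Math. Z. \textbf{12} (1922), 147--153.

\bibitem{Dr} F. Dress, \emph{Discr\'epance des suites de Farey}, J. Th\'eor.
Nombres Bordeaux \textbf{11} (1999), 345--367.

\bibitem{Fr} J. Franel, \emph{Les suites de Farey et le probl\`eme des nombres
premiers}, G\"ottinger Nachr. (1924), 198--201.

\bibitem{Go} S. M. Gonek, \emph{On negative moments of the Riemann
zeta-function}, Mathematika \textbf{36} (1989), 71--88.

\bibitem{HLZ} W. Heap, J. Li and J. Zhao, \emph{Lower bounds for discrete
negative moments of the Riemann zeta function}, Algebra Number Theory
\textbf{16} (2022), 1589--1625.

\bibitem{He} D. Hejhal, \emph{On the distribution of
$\log|\zeta'(\frac12+it)|$}, in Number Theory, Trace Formulas and Discrete
Groups, Academic Press, 1989, 343--370.

\bibitem{Hu} M. N. Huxley, \emph{The distribution of Farey points, I}, Acta
Arith. \textbf{18} (1971), 281--287.

\bibitem{KY} S. Kanemitsu and M. Yoshimoto, \emph{Farey series and the Riemann
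hypothesis}, Acta Arith. \textbf{75} (1996), 351--374.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution of
sequences}, Wiley, 1974.

\bibitem{La} E. Landau, \emph{Bemerkungen zu der vorstehenden Abhandlung von
Herrn Franel}, G\"ottinger Nachr. (1924), 202--206.

\bibitem{Mc} C. McDiarmid, \emph{On the method of bounded differences}, in
Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{Mi} M. Mikol\'as, \emph{Farey series and their connection with the
prime number problem, I}, Acta Sci. Math. (Szeged) \textbf{13} (1949), 93--117.

\bibitem{Mo1} H. L. Montgomery, \emph{Topics in multiplicative number theory},
Lecture Notes in Math. 227, Springer, 1971.

\bibitem{Mo2} H. L. Montgomery, \emph{The zeta function and prime numbers},
Proceedings of the Queen's Number Theory Conference 1979, Queen's Univ., 1980,
1--31.

\bibitem{Ng} N. Ng, \emph{The distribution of the summatory function of the
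M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389.

\bibitem{Ni} H. Niederreiter, \emph{The distribution of Farey points}, Math.
Ann. \textbf{201} (1973), 341--345.

\bibitem{Pi} J. Pintz, \emph{Oscillatory properties of
$M(x)=\sum_{n\le x}\mu(n)$, I}, Acta Arith. \textbf{42} (1982), 49--55.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment.
Math. \textbf{3} (1994), 173--197.

\bibitem{So} K. Soundararajan, \emph{Partial sums of the M\"obius function},
J. Reine Angew. Math. \textbf{631} (2009), 141--152.

\bibitem{St} S. B. Stechkin, \emph{Farey sequences}, Math. Notes \textbf{61}
(1997), 76--95.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
second edition, Oxford Univ. Press, 1986.

\end{thebibliography}
\end{document}
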